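# Regge trajectories for the doubly heavy triquarks $((Qq)\bar Q')$ beyond the pointlike diquark

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the Regge trajectories for the doubly heavy triquarks $((Qq)\bar Q')$ from the three-body spinless Salpeter equation with linear confinement, without treating the diquark as pointlike. The pointlike model assigns the tension $\sigma/2$ to both the $\rho$-mode and the $\lambda$-mode. We prove that the $\rho$-mode has the tension $3\sigma/4$ for any quark masses, which raises its slopes by the factor $\sqrt{3/2}$. In the heavy-quark limit, the tension of the $\lambda$-mode runs from $\sigma/4$ at low excitation to $\sigma/2$ at high angular momentum, where the polarization of the diquark lowers the intercept. A single relation with no fitted parameter describes this crossover. It gives the exact three-body binding energies with a relative error of order $\sqrt\sigma/m$, uniformly in the angular momentum, where $m$ is the smaller heavy mass. Two-sided bounds on the $\rho$-excited masses of $((cu)\bar c)$, $((cu)\bar b)$, $((bu)\bar c)$ and $((bu)\bar b)$ are also given.

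## I. INTRODUCTION

Triquarks, color triplets made of two quarks and an antiquark, serve as building blocks in models of exotic hadrons [1,2]. Regge trajectories offer a simple description of their excitations [3]. For the doubly heavy triquarks $((Qq)\bar Q')$, with $Q,Q'=b,c$ and $q=u,d,s$, Liu, Liu, Song and Chen [4] proposed

$$M=m_Q+m_q+m_{Q'}+C+\beta_{x_\lambda}(x_\lambda+c_{0x_\lambda})^{2/3}+\beta_{x_\rho}\sqrt{x_\rho+c_{0x_\rho}} .\tag{1}$$

Here $x_\rho=l,n_r$ counts excitations inside the diquark, and $x_\lambda=L,N_r$ counts those between the diquark and the antiquark. Both slopes are calculated with the tension $\sigma/2$. The diquark is taken to be pointlike, in the expectation that its size leaves the trajectory behavior unchanged. The same construction underlies later work on hexaquarks and pentaquarks [5].

The size of the diquark has been studied mostly in baryons. Richard, Valcarce and Vijande [6] stressed that the third quark contributes to the force inside a diquark. For $QQq$ with harmonic forces, they found that this changes the internal energy by a factor $\sqrt{3/2}$. Finite-size potentials were compared numerically with three-body calculations in Refs. [7,8]. The Born–Oppenheimer method was applied to $QQq$ in Ref. [9] and tested numerically in Ref. [10]. Martin [11] showed that diquarks form at large angular momentum. Rigorous Born–Oppenheimer estimates are known for nonrelativistic molecules [12], including a range of angular momenta that grows with the nuclear mass [13].

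In the present work, we replace Eq. (1) by three relations that are proved for the three-body Hamiltonian. The exponents $1/2$ and $2/3$ survive in the appropriate limits, but the slopes change. We know of no earlier three-body derivation of these trajectories, and of no Born–Oppenheimer error bound for a confining Salpeter Hamiltonian that is uniform in the angular momentum.

Section II contains the relations, and Section III applies them to the $\rho$- and $\lambda$-trajectories. Section IV concludes. The longest proof and the formulas behind the tables are placed in the appendices.

## II. REGGE TRAJECTORY RELATIONS

### A. Preliminary

As in Ref. [4], the diquark is in $\bar 3_c$ and the triquark is in $3_c$. Then $\langle\mathbf F_Q\cdot\mathbf F_q\rangle$ and $\langle(\mathbf F_Q+\mathbf F_q)\cdot\mathbf F_{\bar Q'}\rangle$ both equal $-2/3$. The color state is antisymmetric in $Q$ and $q$, so the two quarks share the second factor equally:

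$$\langle\mathbf F_Q\cdot\mathbf F_q\rangle=-\tfrac23,\qquad \langle\mathbf F_Q\cdot\mathbf F_{\bar Q'}\rangle=\langle\mathbf F_q\cdot\mathbf F_{\bar Q'}\rangle=-\tfrac13 .\tag{2}$$

We use $\boldsymbol\rho=\mathbf r_q-\mathbf r_Q$ and $\boldsymbol\lambda=\mathbf r_{\bar Q'}-\mathbf r_Q$, with conjugate momenta $\mathbf p$ and $\mathbf P$ and orbital quantum numbers $l$ and $L$. Spins are ignored, and $J$ denotes the total orbital angular momentum. We write $m=\min(m_Q,m_{Q'})$ and $\mu=m_Qm_{Q'}/(m_Q+m_{Q'})$, so that $m/2\le\mu\le m$. The expectation value $\langle\psi|A|\psi\rangle$ is abbreviated as $A[\psi]$.

### B. Spinless Salpeter equation

Each pair interacts through $-\frac34\mathbf F_i\cdot\mathbf F_j(\sigma r_{ij}+C)$. This is the part of the potential of Ref. [4] from which Eq. (1) is derived. In the rest frame, the Hamiltonian is

$$H=m_R+\mathcal H,\qquad m_R=m_Q+m_{Q'}+C,\tag{3}$$

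$$\mathcal H=\mathcal T+\omega(p)+\frac\sigma2\rho+\frac\sigma4|\boldsymbol\rho-\boldsymbol\lambda|+\frac\sigma4\lambda,\qquad \mathcal T=T_Q(\mathbf P+\mathbf p)+T_{Q'}(\mathbf P).\tag{4}$$

Here $\omega(p)=\sqrt{m_q^2+p^2}$ and $T_i(k)=\sqrt{m_i^2+k^2}-m_i$. We also set $T(k)=T_Q(k)+T_{Q'}(k)$. The spectrum of $H$ is discrete. We denote by $M_{0J}\le M_{1J}\le\cdots$ its eigenvalues at given $J$ and $J_z$, with both parities included.

Besides the min–max principle [14], two standard facts are used repeatedly. In the partial wave $L$, Hardy's inequality reads $P^2\ge(L+\frac12)^2/\lambda^2$. The square root preserves inequalities between positive operators. Together they give, for constants $a,b>0$,

$$T(P)\ge T\!\left(\frac{L+\frac12}{\lambda}\right),\qquad a|\mathbf P|+b\lambda\ge2\sqrt{ab\,(L+\tfrac12)} .\tag{5}$$

### C. Relations for the heavy-light and heavy-heavy subsystems

Write $\mathcal H=\mathcal T+\frac\sigma2\lambda+h(\boldsymbol\lambda)$, where

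$$h(\boldsymbol\lambda)=\omega(p)+\frac\sigma2\rho+\frac\sigma4\big(|\boldsymbol\rho-\boldsymbol\lambda|-\lambda\big)\ \ge\ h_*\equiv|\mathbf p|+\frac\sigma4\rho .\tag{6}$$

Let $\varepsilon(\lambda)$ be the lowest level of $h(\boldsymbol\lambda)$. It is the internal energy of the diquark in the presence of the antiquark. For $\boldsymbol\lambda$ along the $z$ axis, the bracket in Eq. (6) decreases from $\rho$ to $-\rho_z$ as $\lambda$ grows. Hence $h$ decreases from $h_0$ to $h_\infty$, where

$$h_0=\omega(p)+\frac{3\sigma}4\rho,\qquad h_\infty=\omega(p)+\frac\sigma2\rho-\frac\sigma4\rho_z .\tag{7}$$

Their lowest levels are called $\varepsilon_0$ and $\varepsilon_\infty$.

The kernel of $e^{-t\omega}$ is strictly positive. Each of these operators therefore has a nondegenerate positive ground state $\chi_{\boldsymbol\lambda}$ [14,15]. The two lowest levels are continuous at finite $\lambda$, because $h$ changes by a bounded potential. They are also continuous at $\lambda=\infty$. Indeed $h\ge h_\infty$, and the first two eigenfunctions of $h_\infty$ give matching upper bounds by dominated convergence. The gap above $\varepsilon(\lambda)$ thus has a minimum $g>0$ on $0\le\lambda\le\infty$.

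The heavy pair moves in the potential $U(\lambda)=\frac\sigma2\lambda+\varepsilon(\lambda)$. The derivative of $|\boldsymbol\rho-\boldsymbol\lambda|+\lambda$ with respect to $\lambda$ lies in $[0,2]$. So $U$ is nondecreasing, with slope at most $\sigma/2$.

To find $U$ at small $\lambda$, put $\mathbf r=\boldsymbol\rho-\boldsymbol\lambda/3$ and use $0\le|\mathbf r+\mathbf a|-r-\hat{\mathbf r}\cdot\mathbf a\le a^2/2r$. The terms linear in $\boldsymbol\lambda$ cancel, and

$$0\le\frac\sigma2\rho+\frac\sigma4|\boldsymbol\rho-\boldsymbol\lambda|-\frac{3\sigma}4r\le\frac{\sigma\lambda^2}{12r}.\tag{8}$$

Since $\langle1/r\rangle\le2\langle|\mathbf p|\rangle$ is finite in the ground state of $h_0$, we obtain

$$U(\lambda)=\varepsilon_0+\frac\sigma4\lambda+O(\lambda^2)\quad(\lambda\to0),\qquad U(\lambda)=\varepsilon_\infty+\frac\sigma2\lambda+o(1)\quad(\lambda\to\infty).\tag{9}$$

Let $E_{N_rJ}$ be the levels, in the partial wave $J$, of the two-body operator

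$$\mathcal H_2=T(P)+U(\lambda).\tag{10}$$

They satisfy $E_{N_rJ}\ge\varepsilon_0>0$. Define

$$F(K)=\min_\lambda\left[T(K/\lambda)+U(\lambda)\right],\qquad F_0(K)=\min_\lambda\left[T(K/\lambda)+\frac\sigma2\lambda\right].\tag{11}$$

With $K=J+\frac12$, Eq. (5) gives $E_{N_rJ}\ge F(K)$.

For an upper bound, let $\lambda_0$ be a minimizer in $F(K)$. Take reduced radial functions spanned by the first $N_r+1$ sine modes on $[\lambda_0,\lambda_0+d]$. They have $\langle P^2\rangle\le K^2/\lambda_0^2+\pi^2(N_r+1)^2/d^2$. As a function of $P^2$, $T$ is concave with slope at most $1/2\mu$. Their energy is therefore at most $F(K)+\pi^2(N_r+1)^2/(2\mu d^2)+\sigma d/2$. Minimizing over $d$ gives

$$0\le E_{N_rJ}-F(J+\tfrac12)\le\Delta_{N_r}\equiv\frac32\left[\frac{\pi^2(N_r+1)^2\sigma^2}{4\mu}\right]^{1/3}.\tag{12}$$

From the range of $\varepsilon(\lambda)$ and from $T\le P^2/2\mu$, we also have

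$$\varepsilon_\infty\le F(K)-F_0(K)\le\varepsilon_0,\qquad F_0(K)\le\frac32\left(\frac{\sigma^2K^2}{4\mu}\right)^{1/3}.\tag{13}$$

### D. Regge trajectory relations for the doubly heavy triquarks

#### 1. The $\rho$-mode at arbitrary masses

The label $l$ is not conserved by $H$, so at finite masses the $\rho$-excited levels need a definition. Restrict $H$ to the states $\phi(\boldsymbol\rho)f(\boldsymbol\lambda)$, with $f$ fixed and $\phi$ in the partial wave $l$. Let $M^\rho_{n_rl}$ be the infimum over $f$ of the $(n_r+1)$th level of this restriction.

Any state with definite $l$ has definite parity under $(\boldsymbol\rho,\mathbf p)\to(-\boldsymbol\rho,-\mathbf p)$. In its expectation value we may therefore average $H$ with its reflection. By convexity,

$$\tfrac12\left[T_Q(\mathbf p+\mathbf P)+T_Q(\mathbf p-\mathbf P)\right]\ge T_Q(p),\qquad \tfrac12\left(|\boldsymbol\rho-\boldsymbol\lambda|+|\boldsymbol\rho+\boldsymbol\lambda|\right)\ge\rho .$$

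On such states, $\mathcal H\ge\mathcal H_d+\Delta_-$. Here $\Delta_-$ is the lowest level of $T_{Q'}(P)+\sigma\lambda/4$, and

$$\mathcal H_d=T_Q(p)+\omega(p)+\frac{3\sigma}4\rho .\tag{14}$$

Conversely, let $f$ be the ground state of $P^2/2\mu+\sigma\lambda/2$. Its energy is $\Delta_+=z_{00}(\sigma^2/8\mu)^{1/3}$, where $z_{N_rL}$ are the levels of $P^2+\lambda$ and $z_{00}=2.338\ldots$. We use

$$T_Q(\mathbf p+\mathbf P)\le T_Q(p)+\mathbf P\cdot\nabla T_Q(\mathbf p)+\frac{P^2}{2m_Q},\qquad T_{Q'}(P)\le\frac{P^2}{2m_{Q'}},\qquad |\boldsymbol\rho-\boldsymbol\lambda|\le\rho+\lambda .$$

The term linear in $\mathbf P$ averages to zero, so $\mathcal H[\phi f]\le\mathcal H_d[\phi]+\Delta_+$ for every normalized $\phi$. The min–max principle now gives the first relation.

**Relation I.** *Let $E^d_{n_rl}$ be the levels of $\mathcal H_d$. For all quark masses and all $n_r,l$,*

$$\Delta_-\le M^\rho_{n_rl}-m_R-E^d_{n_rl}\le\Delta_+ .\tag{15}$$

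*For $n_r=0$, the same bounds hold for the lowest energy among all states with the given $l$, factorized or not.*

#### 2. Both modes in the heavy-quark limit

We next consider exact eigenvalues. Use the coordinates $\mathbf r$ and $\boldsymbol\lambda$, whose momenta are $\mathbf p$ and $\mathbf P'=\mathbf P+\mathbf p/3$. Let $\phi(\mathbf r)$ be an eigenfunction of $h_0$ with level $\varepsilon_{n_rl}$. Let $f(\boldsymbol\lambda)$ be an eigenfunction of $P'^2/2\mu+\sigma\lambda/4$, with level $(\sigma^2/32\mu)^{1/3}z_{N_rL}$. Couple them to a normalized state $\Psi$ of angular momentum $J$.

The operator $\mathcal H$ differs from the sum of these two Hamiltonians by the potential in Eq. (8) and by $\mathcal T-P'^2/2\mu$. The latter is controlled by

$$|T_i(\mathbf P'+\mathbf a)-T_i(\mathbf P')|\le\frac{a(P'+a)}{m_i},\qquad \left|T_i(P')-\frac{P'^2}{2m_i}\right|\le\frac{P'^3}{4m_i^2},$$

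with $\mathbf a=2\mathbf p/3$ for $Q$ and $\mathbf a=-\mathbf p/3$ for $\bar Q'$.

The norms $\|\lambda^2f\|$, $\|P'f\|$ and $\|P'^3f\|$ are finite, by the exponential decay of $f$ and its eigenvalue equation. They scale as $\mu^{-2/3}$, $\mu^{1/3}$ and $\mu$. In momentum space, $\phi$ is an eigenfunction of a multiple of $\sqrt{-\nabla_p^2}$ plus a continuous potential that tends to infinity. In three dimensions such eigenfunctions are $O(p^{-4})$ [16]. Thus $\|p^2\phi\|$ and $\|\phi/r\|\le2\|p\phi\|$ are finite, and they do not depend on $\mu$. Every error term acting on $\Psi$ therefore has norm $O(m^{-2/3})$. The spectral theorem gives the second relation.

**Relation II.** *Fix $n_r,l,N_r,L$ and $|l-L|\le J\le l+L$. As $m\to\infty$, $H$ has an eigenvalue with angular momentum $J$ at*

$$M=m_R+\varepsilon_{n_rl}+\left(\frac{\sigma^2}{32\mu}\right)^{1/3}z_{N_rL}+O(m^{-2/3}).\tag{16}$$

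*The energy spread of $\Psi$ is also $O(m^{-2/3})$.*

#### 3. The $\lambda$-mode at all angular momenta

The error in Eq. (16) is not uniform in $L$, since the heavy pair eventually becomes larger than the diquark. Our main result covers the whole trajectory. It is proved in Appendix A.

**Relation III.** *There are constants $c_0,c_1>0$, depending only on $m_q/\sqrt\sigma$, with the following property. If $(N_r+1)^2\le c_0\,m/\sqrt\sigma$, then for every $J=0,1,2,\ldots$*

$$\left|M_{N_rJ}-m_R-E_{N_rJ}\right|\le c_1\frac{\sqrt\sigma}{m}\,E_{N_rJ}.\tag{17}$$

The ratio $m_Q/m_{Q'}$ is arbitrary, and $J$ may be so large that the heavy quarks are relativistic. Equation (17) compares levels with the same index, so no low-lying three-body state is missed.

## III. REGGE TRAJECTORIES FOR THE DOUBLY HEAVY TRIQUARKS

### A. Parameters

We take $m_{u,d}=0.33$ GeV, $m_c=1.55$ GeV, $m_b=4.88$ GeV, $\sigma=0.18$ GeV$^2$ and $C=-0.3$ GeV from Ref. [4]. The fitted coefficients $c_{fx}$ and $c_{0x}$ of that work are not used. The entries of Tables I and II are evaluations of the formulas in Appendix B, rounded outward.

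### B. $\rho$-trajectories

The constants $\Delta_\pm$ in Eq. (15) do not depend on $n_r$ or $l$. The $\rho$-trajectories therefore have the asymptotic slopes of a two-body system with tension $\sigma'=3\sigma/4$. The reason is that an excited light quark is far from both heavy particles and is pulled back by both.

For $m_Q\to\infty$ and $m_q\to0$, the two-body slopes are $2\sqrt{\sigma'}$ and $\sqrt{2\pi\sigma'}$ [4]. We obtain

$$\beta_l=\sqrt{3\sigma}=0.735\ \text{GeV},\qquad \beta_{n_r}=\sqrt{3\pi\sigma/2}=0.921\ \text{GeV},\tag{18}$$

in place of $0.600$ GeV and $0.752$ GeV. The change is not limited to high excitation. For $m_q=0$, the levels $\varepsilon_{n_rl}$ scale as $\sqrt{\sigma'}$. By Eq. (16), every $\rho$-excitation energy then tends to exactly $\sqrt{3/2}\approx1.22$ times its pointlike value as $m\to\infty$. The correction factors fitted for this mode in Ref. [4] lie between 0.919 and 1.038, so they do not contain the effect.

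Table I shows the effect at the physical masses. For $l=3$ and $l=5$, the pointlike mass lies below the energy of every three-body state with that $l$. At $l=5$ the deficit is at least 0.10 GeV.

**TABLE I.** Bounds on $M^\rho_{0l}$ (in GeV). In parentheses is an upper bound on the mass in the pointlike Salpeter model with the same potential.

| | $l=1$ | $l=3$ | $l=5$ |
|---|---|---|---|
| $((cu)\bar c)$ | 4.25–4.48 (4.33) | 4.71–4.90 (4.68) | 5.08–5.26 (4.97) |
| $((cu)\bar b)$ | 7.52–7.76 (7.61) | 7.98–8.19 (7.96) | 8.35–8.55 (8.25) |
| $((bu)\bar c)$ | 7.52–7.70 (7.56) | 7.94–8.09 (7.88) | 8.27–8.42 (8.14) |
| $((bu)\bar b)$ | 10.79–10.96 (10.82) | 11.21–11.36 (11.14) | 11.55–11.68 (11.40) |

These numbers refer to $l$ as defined with $\boldsymbol\lambda$ measured from $Q$. Measuring it from another point of the diquark changes the constants $\Delta_\pm$ but not the tension. The convexity argument for the kinetic terms still applies, and the triangle inequality bounds the potential below by $3\sigma\rho/4$ in any coordinates. For a fixed $f$, the excess over $\mathcal H_d$ stays bounded because every term of $\mathcal H$ has a bounded gradient.

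### C. $\lambda$-trajectories

Let $m\to\infty$ at fixed $N_r$, with $J\ll m^2/\sigma$. Then $E_{N_rJ}\ll m$, and Eqs. (12) and (17) give

$$M_{N_rJ}=m_R+\min_\lambda\left[T\!\left(\frac{J+\frac12}{\lambda}\right)+\frac\sigma2\lambda+\varepsilon(\lambda)\right]+o(\sqrt\sigma).\tag{19}$$

The function $\varepsilon(\lambda)$ is the same for all heavy flavors. For $m_q=0$, Table II determines it to within about $\pm2\%$.

**TABLE II.** Bounds on $\varepsilon(\lambda)$ for $m_q=0$, in units $\sigma=1$. The last two rows give the parameters used in Eqs. (B2) and (B3).

| $\lambda$ | 0 | 1 | 2 | 4 | 8 | $\infty$ |
|---|---|---|---|---|---|---|
| lower | 1.90 | 1.71 | 1.60 | 1.51 | 1.45 | 1.41 |
| upper | 1.96 | 1.76 | 1.65 | 1.56 | 1.51 | 1.47 |
| $\tau$ | 3.15 | 3.2 | 3.4 | 3.7 | 4.0 | 4.24 |
| $s,\ b$ | 0.82, 0 | 0.83, 0.33 | 0.88, 0.58 | 0.97, 0.88 | 1.03, 1.04 | 1.09, 1.13 |

The minimizing $\lambda$ is of order $\zeta^{1/3}/\sqrt\sigma$, where $\zeta=(J+\frac12)^2\sqrt\sigma/\mu$. Equations (9), (12) and (17) then give two limiting forms. For $J\gg1$ and $\zeta\ll1$,

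$$M-m_R-\varepsilon_0\simeq\frac32\left(\frac{\sigma^2}{16\mu}\right)^{1/3}J^{2/3}.\tag{20}$$

This slope is $2^{-2/3}\approx0.63$ times the pointlike one. By Eq. (16), the same factor applies to every fixed radial or orbital $\lambda$-excitation.

For $\zeta\gg1$,

$$M=m_R+\varepsilon_\infty+F_0(J+\tfrac12)+o(\sqrt\sigma),\qquad F_0\simeq\frac32\left(\frac{\sigma^2}{4\mu}\right)^{1/3}J^{2/3}.\tag{21}$$

Here the pointlike slope is recovered, but the intercept is not. The pointlike model has, in place of $\varepsilon_\infty$, the lowest level $\varepsilon_d$ of $\omega+\sigma\rho/2$. The corresponding eigenfunction gives $h_\infty$ the expectation value $\varepsilon_d$ but is not an eigenfunction of $h_\infty$. Hence $\varepsilon_\infty<\varepsilon_d$.

For $m_q=0$ we have $\varepsilon_d=\sqrt{2/3}\,\varepsilon_0$, and Table II gives

$$0.03\ \text{GeV}<\varepsilon_d-\varepsilon_\infty<0.09\ \text{GeV}.\tag{22}$$

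The shift persists because a linear force polarizes the diquark at any distance. Folding the linear potential with a spherical diquark density cannot reproduce it, since by convexity folding only raises the mass.

Finally, Eqs. (12), (13), (A1) and (A4) hold at any fixed masses. They show that $M_{N_rJ}-m_R-F_0(J+\frac12)$ is bounded in $J$, so that $M_{N_rJ}^2/J\to4\sigma$ as $J\to\infty$.

### D. Discussions

The value $\zeta=1$ corresponds to $J+\frac12\approx1.4$ for $c\bar c$ and $2.4$ for $b\bar b$. The states with $L\le5$ considered in Ref. [4] thus lie in or near the crossover. They should be described by Eq. (10), rather than by either limiting slope.

We have not calculated $c_0$ and $c_1$. Relation III fixes the order of the error and its uniformity in $J$, but it does not give a numerical error bar at the charm or bottom mass. Relation I holds at those masses as it stands.

Spin forces and the $6_c$ diquark are omitted, and so is the Coulomb term. The fitted intercepts of Ref. [4] absorb short-range effects, so its absolute masses should not be compared directly with Table I. A bounded (smeared) Coulomb term $\mathbf F_i\cdot\mathbf F_jV_c$ moves each level by at most $\frac43\sup|V_c|$. It cannot alter the tension $3\sigma/4$ at large $x_\rho$ or the tension $\sigma/2$ at large $J$. It does modify the low-lying levels in Eqs. (16) and (20).

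## IV. CONCLUSIONS

We have obtained the Regge trajectories for the triquarks $((Qq)\bar Q')$ from the three-body spinless Salpeter equation, with controlled errors and no fitted coefficients.

The size of the diquark changes both series of trajectories at leading order. The $\rho$-mode has the tension $3\sigma/4$, and its slopes exceed the pointlike ones by $\sqrt{3/2}$. For large heavy masses, the $\lambda$-mode is described at every angular momentum by a two-body equation with a distance-dependent diquark energy. Its slope starts at $2^{-2/3}$ times the pointlike value and reaches that value only at large $J$, with a lower intercept. Hadron trajectories built from nested pointlike clusters should be reexamined for the same effects.

## APPENDIX A: PROOF OF RELATION III

We set $\sigma=1$ and work at fixed $J$ and $J_z$. The letter $c$ denotes constants that depend only on $m_q$.

### 1. A lower bound for all masses

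Use $\boldsymbol\rho$ and $\boldsymbol\lambda'=\boldsymbol\lambda-\boldsymbol\rho/2$, with momenta $\mathbf k=\mathbf p+\mathbf P/2$ and $\mathbf P$. By the triangle inequality, the potential is at least $(\rho+\lambda')/2$.

Let $P_0$ minimize $T(P)+(J+1)/(2P)$; the minimum is $F_0(J+1)$. Let $v$ and $v'$ be the derivatives of $T_Q$ and $T_{Q'}$ at $P_0$. Both lie in $(0,1)$, and $w\equiv v+v'=(J+1)/(2P_0^2)$. Convexity gives

$$\mathcal T+\omega\ge T(P_0)-wP_0+B,\qquad B=v|\mathbf P+\mathbf p|+v'|\mathbf P|+|\mathbf p| .$$

The triangle inequality gives $B\ge w|\mathbf P|$. We also have $B\ge w|\mathbf k|$. If $v'\le v$, this follows from $2|\mathbf k|\le|\mathbf P+\mathbf p|+|\mathbf p|$. If $v'>v$, write $w=2v+(v'-v)$ and use $|\mathbf k|\le|\mathbf p|+|\mathbf P|$ for the second part.

The operator $w\max(|\mathbf k|,|\mathbf P|)+(\rho+\lambda')/2$ conserves the orbital momenta $l'$ and $L'$ of these coordinates, and $l'+L'\ge J$. In each such sector, bound the maximum below by $t|\mathbf k|+(1-t)|\mathbf P|$, with $t=(l'+\frac12)/(l'+L'+1)$. By Eq. (5), the operator is at least $\sqrt{2w(l'+L'+1)}\ge(J+1)/P_0$. Therefore

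$$M_{0J}-m_R\ge F_0(J+1).\tag{A1}$$

### 2. Separation of the lowest light-quark state

Write $\psi=\chi_{\boldsymbol\lambda}(\boldsymbol\rho)f(\boldsymbol\lambda)+\xi$, with $\xi$ orthogonal to $\chi_{\boldsymbol\lambda}$ for each $\boldsymbol\lambda$. The function $\chi$ is invariant under joint rotations, so $f$ and $\xi$ both have angular momentum $J$. Only $\mathcal T$ couples the two parts.

We use the representation [15]

$$T_i(k)=\int(1-\cos\mathbf k\cdot\mathbf y)\,\nu_i(y)\,d^3y,\qquad \nu_i(y)=\frac{m_i^2K_2(m_iy)}{2\pi^2y^2}>0,$$

where $K_2$ is a modified Bessel function. Expanding at small $k$ gives $\int y^2\nu_i\,d^3y=3/m_i$. Let a prime denote a function after heavy particle $i$ is displaced by $\mathbf y$, with the other two particles fixed. Then

$$\mathcal T[\psi]=\frac12\sum_i\int\nu_i\,\|\psi'-\psi\|^2\,d^3y .$$

Fix $\boldsymbol\lambda$ and $\mathbf y$. The states $\chi$ and $\chi'$ are ground states of operators $h$ and $h'$ with gap at least $g$. Up to an additive constant, $h-h'$ is a potential bounded by $y/2$. With $\gamma=\langle\chi|\chi'\rangle\in(0,1]$, adding the two gap inequalities gives

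$$2g(1-\gamma^2)\le(h-h')[\chi']-(h-h')[\chi]\le y\sqrt{1-\gamma^2}.$$

The last step uses the trace norm $2\sqrt{1-\gamma^2}$ of the difference of the two projectors. Hence $u=\chi'-\chi$ satisfies

$$\|u\|^2=2(1-\gamma)\le2(1-\gamma^2)\le\frac{y^2}{2g^2}.\tag{A2}$$

From $\xi\perp\chi$ and $\xi'\perp\chi'$ we obtain, with inner products in $\boldsymbol\rho$ only,

$$\begin{aligned}\|\psi'-\psi\|^2={}&|f'-f|^2+\|\xi'-\xi\|^2+\|u\|^2\,\mathrm{Re}(\bar f'f)\\&-2\,\mathrm{Re}\left[(\bar f'-\bar f)\langle u|\xi\rangle-\bar f\langle u|\xi'-\xi\rangle\right].\end{aligned}$$

Both parts of $\psi$ have finite energy if $\psi$ does, since $|f'-f|\le\|\psi'-\psi\|+\|u\|\|\psi\|$. Integrate the identity over $\boldsymbol\lambda$ and $\mathbf y$, and apply Eq. (A2) and the Cauchy–Schwarz inequality. With $D=3/(4g^2\mu)$, the result is

$$\big|\mathcal H[\psi]-\mathcal H_2[f]-\mathcal H[\xi]\big|\le D\|f\|^2+2\sqrt D\left(\sqrt{\mathcal H_2[f]}\,\|\xi\|+\|f\|\sqrt{\mathcal H[\xi]}\right).\tag{A3}$$

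Setting $\xi=0$ gives, for all masses and all $N_r$,

$$M_{N_rJ}-m_R\le E_{N_rJ}+D .\tag{A4}$$

### 3. The remaining states

We show that there is $\delta>0$, depending only on $m_q$, such that

$$\mathcal H[\xi]\ge\left(E_{0J}+\frac g2\right)\|\xi\|^2\qquad\text{whenever }E_{0J}\le\delta m .\tag{A5}$$

The point is to exclude a gain in energy from transferring angular momentum to the light quark.

Let $\eta=g/[4(\varepsilon_0+g)]$. On $\xi$ we have

$$h\ge(1-\eta)\big(\varepsilon(\lambda)+g\big)+\eta h_*\ge\varepsilon(\lambda)+\tfrac34g+\eta h_* .$$

It is therefore enough to prove that $A=\mathcal T+U+\eta h_*$ is at least $E_{0J}-g/4$ on all states of angular momentum $J$.

We use the standard localization method [17], here in momentum space. Choose smooth radial functions $\theta_1,\theta_2$ of $\mathbf P/(\eta m)$ with $\theta_1^2+\theta_2^2=1$, such that $\theta_1=1$ for $P\le\eta m/4$ and $\theta_2=1$ for $P\ge\eta m/2$. Each $\theta_j$ acts as a constant plus a convolution in $\boldsymbol\lambda$ whose kernel has first absolute moment $c/m$. Since $U$ has slope at most $1/2$, we get $\|[\theta_j,U]\|\le c/m$. The other terms of $A$ commute with $\theta_j$, so

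$$A\ge\theta_1A\theta_1+\theta_2A\theta_2-c/m .$$

The hypothesis implies $m\ge\varepsilon_0/\delta$, so $c/m\le g/4$ for small $\delta$. It remains to show $A\ge E_{0J}$ in each region.

*Large momenta.* We have $T_Q(\mathbf P+\mathbf p)+\eta|\mathbf p|\ge\eta T_Q(P)$. For $P\ge\eta m/4$ this gives

$$A\ge\eta T(P)\ge\eta m\left(\sqrt{1+\eta^2/16}-1\right),$$

which exceeds $\delta m$ for small $\delta$.

*Small momenta.* For $P\le\eta m/2$, convexity gives $T_Q(\mathbf P+\mathbf p)\ge T_Q(P)-\eta|\mathbf p|/2$. Thus $A\ge\mathcal H_2+\eta(|\mathbf p|/2+\rho/4)$. The right side conserves $l$ and $L$, and $l+L\ge J$. By Eq. (5), it is bounded below by

$$E_{0L}+\eta\sqrt{l/2}.\tag{A6}$$

If $L\ge J$, then $E_{0L}\ge E_{0J}$, because the square root preserves the ordering of the centrifugal terms.

If $L<J$, put $K=J+\frac12$ and $\kappa=K/(L+\frac12)$. Let $P_L^2$ be the radial form of $P^2$ in the partial wave $L$. Hardy's inequality gives $P_J^2\le\kappa^2P_L^2$. By concavity in $P^2$, it follows that $T(P_J)\le T(\kappa P_L)\le\kappa^2T(P_L)$. Since $U\ge\varepsilon_0$, the quantity $x=E_{0J}-\varepsilon_0$ obeys $x\le\kappa^2(E_{0L}-\varepsilon_0)$. Using $J-L\le\sqrt{lK}$, we find

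$$E_{0J}-E_{0L}\le(1-\kappa^{-2})\,x\le\frac{2(J-L)}Kx\le2\sqrt l\,\frac{x}{\sqrt K}.$$

Equations (12) and (13) give $x^3\le cK^2/m$, and $x\le\delta m$ by hypothesis. Hence $x^2/K\le\sqrt{c\delta}\le\eta^2/8$ for small $\delta$. The bound (A6) is then at least $E_{0J}$, which proves Eq. (A5).

### 4. Completion of the proof

Choose $c_0$ so small that the hypothesis of Relation III implies $\Delta_{N_r}\le g/4$ and $D\le g/16$. Write $E=E_{N_rJ}$. The upper bound in Eq. (17) follows from Eq. (A4) and $E\ge\varepsilon_0$.

Suppose first that $E>\delta m$. Equations (A1), (12) and (13) give

$$M_{N_rJ}-m_R\ge F_0(J+\tfrac12)\ge E-\varepsilon_0-\frac g4\ge E-\frac{cE}m .$$

Suppose now that $E\le\delta m$. By Eq. (12), $E\le E_{0J}+g/4$. Take any normalized $\psi$ whose $f$ is orthogonal to the first $N_r$ eigenfunctions of $\mathcal H_2$. These are $N_r$ linear conditions. Together with Eq. (A5), they give

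$$X\equiv\mathcal H_2[f]-E\|f\|^2\ge0,\qquad Y\equiv\mathcal H[\xi]-E\|\xi\|^2\ge\frac g4\|\xi\|^2 .$$

Insert $\mathcal H_2[f]\le X+E$, $\|\xi\|^2\le4Y/g$ and $\mathcal H[\xi]\le(1+4E/g)Y$ in Eq. (A3). Then

$$\mathcal H[\psi]-E\ge X+Y-D-\sqrt{XY}-c\sqrt{DEY}\ge\frac Y2-c\sqrt{DEY}-D\ge-\frac{cE}m .$$

The min–max principle gives the lower bound in Eq. (17). ∎

## APPENDIX B: FORMULAS FOR THE TABLES

The lower bounds use the entropic uncertainty relation [18]. In $d$ dimensions, the position and momentum entropies of a normalized state satisfy $S_x+S_p\ge d\ln(\pi e)$. We combine it with the Gibbs inequality $S\le\tau\langle W\rangle+\ln\int e^{-\tau W}$, valid for every $\tau>0$. Entropy has been used to bound energies before; see, e.g., Ref. [19].

### 1. The diquark energy

Set $\sigma=1$ and $m_q=0$. The momentum integral is $\int e^{-\tau p}d^3p=8\pi/\tau^3$. For the potential $W$ in Eq. (6), integration in prolate spheroidal coordinates gives

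$$\int e^{-\tau W}d^3\rho=\frac{512\pi}{9\tau^3}\,G\!\left(\frac{\tau\lambda}4\right),\qquad G(x)=2+e^{-x}-\frac{8(1-e^{-x})}{3x}.\tag{B1}$$

Adding the two Gibbs inequalities, we obtain

$$\varepsilon(\lambda)\ge\frac1\tau\ln\frac{9\pi e^3\tau^6}{4096\,G(\tau\lambda/4)} .\tag{B2}$$

For the upper bound, take a Gaussian whose density has variance $s^2$ in each direction. Center it at a distance $b$ from $Q$ toward $\bar Q'$. Then

$$\varepsilon(\lambda)\le\frac{\sqrt{2/\pi}}s+\frac s2\,\Phi\!\left(\frac bs\right)+\frac s4\,\Phi\!\left(\frac{\lambda-b}s\right)-\frac\lambda4,\tag{B3}$$

where $\Phi(t)=\sqrt{2/\pi}\,e^{-t^2/2}+(t+1/t)\,\mathrm{erf}(t/\sqrt2)$.

### 2. The $\rho$-excited masses

A state in the partial wave $l$ has the same distributions of $\rho$ and $|\mathbf p|$ as a radial state in $d=2l+3$ dimensions, because the two Hankel transforms coincide. Apply the Gibbs inequality to $\rho$ and to $|\mathbf p|$, and optimize $\tau$ in each. This gives the known moment inequality [20]

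$$\langle\rho\rangle\langle|\mathbf p|\rangle\ge k_l\equiv\frac{d^2}e\left[\frac{\Gamma(1+d/2)}{\Gamma(1+d)}\right]^{2/d}.$$

For $l=0,1,3,5$ we have $k_l\approx1.212,\ 2.191,\ 4.175,\ 6.169$. The kinetic energies are convex in the modulus of the momentum, so Jensen's inequality and Eq. (15) give

$$M^\rho_{0l}\ge m_R+\min_p\left[T_Q(p)+\omega(p)+\frac{3\sigma k_l}{4p}\right]+\min_P\left[T_{Q'}(P)+\frac{\sigma k_0}{4P}\right].\tag{B4}$$

For the upper bound, take nodeless oscillator states with angular momenta $l$ and $0$, and with rms momenta $p$ and $P$. Their rms radii are $\bar\rho=(l+\frac32)/p$ and $\bar\lambda=3/(2P)$. As in the auxiliary field method [21], concavity of the square root gives

$$M^\rho_{0l}\le m_R+\min_{p,P}\left[T_Q\!\left(\sqrt{p^2+P^2}\right)+T_{Q'}(P)+\omega(p)+\frac\sigma4\left(2\bar\rho+\bar\lambda+\sqrt{\bar\rho^2+\bar\lambda^2}\right)\right].\tag{B5}$$

In the pointlike model, the same trial state bounds the diquark mass. The diquark is heavier than $Q$, so the $\lambda$-mode ground state adds at most $\Delta_+$. The numbers in parentheses in Table I therefore follow from

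$$M^{\rm point}_{0l}\le m_R+\min_p\left[T_Q(p)+\omega(p)+\frac{\sigma(l+\frac32)}{2p}\right]+\Delta_+ .\tag{B6}$$

## REFERENCES

[1] M. Karliner and H. J. Lipkin, Phys. Lett. B **575**, 249 (2003).

[2] R. F. Lebed, Phys. Lett. B **749**, 454 (2015).

[3] H. Song *et al.*, arXiv:2408.03720.

[4] X.-R. Liu, Q. Liu, H. Song, and J.-K. Chen, arXiv:2602.16988.

[5] X.-R. Liu, Q. Liu, and J.-K. Chen, arXiv:2606.29380; arXiv:2607.10631.

[6] J.-M. Richard, A. Valcarce, and J. Vijande, Phys. Rev. C **97**, 035211 (2018).

[7] C. Tourbez, C. Chevalier, and C. Semay, Eur. Phys. J. A **62**, 101 (2026), arXiv:2512.06016.

[8] G.-F. Yang and T.-W. Wu, arXiv:2610.39494.

[9] S. Fleck and J.-M. Richard, Prog. Theor. Phys. **82**, 760 (1989).

[10] Z.-L. Man, H. Zhou, S.-Q. Luo, and X. Liu, arXiv:2602.08811.

[11] A. Martin, Z. Phys. C **32**, 359 (1986).

[12] M. Klein, A. Martinez, R. Seiler, and X. P. Wang, Commun. Math. Phys. **143**, 607 (1992).

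[13] G. A. Hagedorn and S. M. Hughes, J. Phys. A **42**, 035305 (2009).

[14] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Secs. XIII.1 and XIII.12.

[15] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (AMS, 2001), Secs. 7.11 and 7.12.

[16] K. Kaleta and J. Lőrinczi, Ann. Probab. **43**, 1350 (2015).

[17] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987), Sec. 3.1.

[18] I. Białynicki-Birula and J. Mycielski, Commun. Math. Phys. **44**, 129 (1975).

[19] M. J. W. Hall, arXiv:quant-ph/0107149.

[20] J. C. Angulo, Phys. Rev. A **50**, 311 (1994).

[21] B. Silvestre-Brac, C. Semay, and F. Buisseret, arXiv:0903.3181.
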